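\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\BA}{{\mathbb A}} \nc{\BC}{{\mathbb C}} \nc{\BP}{{\mathbb P}}
\nc{\BZ}{{\mathbb Z}}
\nc{\CE}{{\mathcal E}} \nc{\CF}{{\mathcal F}} \nc{\CK}{{\mathcal K}}
\nc{\CO}{{\mathcal O}} \nc{\CP}{{\mathcal P}}
\nc{\fg}{{\mathfrak g}} \nc{\fZ}{{\mathfrak Z}} \nc{\sM}{{\mathsf M}}
\nc{\ud}{{\underline d}}
\nc{\Tr}{\on{Tr}} \nc{\Ker}{\on{Ker}} \nc{\Spec}{\on{Spec}}

\begin{document}

\title{Normality of chainsaw quiver schemes and Drinfeld Zastava}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg and Rybnikov proved that the affine chainsaw quiver variety is
reduced, irreducible and normal, and that it maps bijectively onto the Zastava
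space of $\widehat{\mathfrak{sl}}_n$. We give a short proof of this theorem.
It shows that the scheme of representations of the chainsaw quiver is normal
already before the quotient is taken. The one dimension estimate needed is
obtained by transposing a linear system and counting orbits for the cyclic
quiver.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $n\geq2$, and let $\sM_\ud$ be the scheme of solutions of the equations
\[
A_{l+1}B_l-B_lA_l+p_{l+1}q_l=0,\qquad l\in\BZ/n\BZ,
\]
where $A_l$ is a square matrix of size $d_l$, $B_l$ is a $d_{l+1}\times d_l$
matrix, $p_l$ is a column and $q_l$ is a row. Let $\fZ_\ud$ be its categorical
quotient by $\prod_l GL(d_l)$. The quantization of the Zastava space $Z^\ud$
by M.~Finkelberg and L.~Rybnikov is founded on~\cite[Theorem~2.7]{fr}, which
says that $\fZ_\ud$ is a normal variety mapping bijectively onto $Z^\ud$.
This note gives a simpler proof of that theorem, restated below as
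Theorem~\ref{main}, for all $n\geq2$ and all $\ud$. The applications to Poisson
structures and Yangians made in~\cite{fr} are not revisited.

\subsection{}
The main difficulty is to bound the dimension of the locus in $\sM_\ud$ where
$A$ is nilpotent. For fixed $(A,p)$ the equations are linear in $(B,q)$.
The transposed system reads $[A,C]=0,\ Cp=0$, where $C$ is a representation of
the cyclic quiver. We count its solutions by fixing $C$ first. Each
indecomposable summand of $C$ then contributes one parameter, either an
eigenvalue of $C^n$ or a coordinate of $p$. It also imposes one condition on
the nilpotent operator $A$. These contributions cancel, and the bound follows.

Given the bound, a look at diagonal matrices $A$ shows that $\sM_\ud$ is a
complete intersection, smooth in codimension one. So $\sM_\ud$ itself is
normal, which is more than is proved in~\cite{fr}, and $\fZ_\ud$ inherits all
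the required properties at once.

\subsection{}
Let us compare this with earlier work. The argument of~\cite{fr}, modelled on
G.~Wilson's~\cite{w}, uses an induction by factorization and a count over the
Jordan types of the $A_l$, ending in an inequality for partitions (see
Remark~\ref{jordan}). Normality of the quotient is then deduced from \'etale
local product decompositions, three explicit rings of invariants, and a
criterion of W.~Crawley-Boevey~\cite{cb2}. Bijectivity comes from a
classification of simple modules. None of these steps is needed here. The same
method for normality is followed in type $C$ in~\cite{fr2}; for the related
bow varieties see~\cite{nt}. Starting from the theorem, A.~Braverman and
M.~Finkelberg~\cite{bf} proved that $\fZ_\ud\to Z^\ud$ is an isomorphism; we do
not use their result.

The closest predecessor of our proof is the study of the case $n=1$ by
W.~L.~Gan and V.~Ginzburg~\cite[\S2]{gg}. From it we take the projection to
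$(A,p)$ and the reduction to nilpotent $A$ by homogeneity. For $n=1$ the fibers
of that projection are conormal spaces to orbits. This fails for $n\geq2$, and
the count over $C$ is the replacement. Computing the fibers by transposition
is a device familiar from~\cite[\S3]{cb1} and from dimensional reduction for
quivers with potential. Bounding the nilpotent cone of a centralizer by means
of a torus is familiar from nilpotent commuting varieties~\cite{ba,p}. The
monad computation in~\ref{proofb} is the graded form of the standard
description of the map from the Gieseker space to the Uhlenbeck space,
cf.~\cite{nak,vv}.

\section{The chainsaw quiver and Zastava}

\subsection{Representations of the chainsaw quiver}
\label{quiver}
We work over $\BC$. Fix $n\geq2$ and nonnegative integers
$\ud=(d_l)_{l\in\BZ/n\BZ}$. Let $V=\bigoplus V_l$ and $W=\bigoplus W_l$ be
$\BZ/n\BZ$-graded spaces with $\dim V_l=d_l$ and $W_l=\BC$. Write $E_k$ for the
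space of endomorphisms of $V$ of degree $k$, and put
\[
G=\prod_l GL(V_l),\qquad \fg=E_0,\qquad g=\dim G,\qquad d=\dim V.
\]
Let $M$ be the vector space of quadruples $(A,B,p,q)$, where $A\in E_0$,
$B\in E_1$, the map $p\colon W\to V$ has degree $1$, and $q\colon V\to W$ has
degree $0$. Thus $p$ amounts to vectors $p_l\in V_l$, and $q$ to covectors
$q_l\in V_l^*$. Define
\[
\mu\colon M\to E_1,\qquad \mu(A,B,p,q)=[A,B]+pq.
\]
Let $\sM_\ud=\mu^{-1}(0)$, with its scheme structure, and let
$\fZ_\ud=\Spec\BC[\sM_\ud]^G$. Every irreducible component of $\sM_\ud$ has
dimension at least
\begin{equation}
\label{expected}
\dim M-\dim E_1=g+2d.
\end{equation}
We denote by $\Sigma\subset\sM_\ud$ the closed subset where the differential of
$\mu$ is not surjective.

A quadruple is {\em stable} if $p(W)$ generates $V$ under $A$ and $B$. The
stable points form an open subscheme $\sM^s_\ud\subset\sM_\ud$. Geometric
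invariant theory provides a geometric quotient $\CP_\ud=\sM^s_\ud/G$ and a
projective morphism $\pi\colon\CP_\ud\to\fZ_\ud$.

\subsection{Laumon and Zastava spaces}
\label{spaces}
The material recalled here serves only to state and prove part b) of the
theorem.

The quotient $\CP_\ud$ is the affine Laumon space, that is, the moduli space of
framed torsion free parabolic sheaves $\CF_\bullet=(\CF_k)_{k\in\BZ}$ of degree
$\ud$ on $\BP^1\times\BP^1$. The identification combines the ADHM
construction~\cite[Chapter~2]{nak} with the correspondence between parabolic
and orbifold sheaves~\cite{bi}; our conventions are those
of~\cite[2.2, 2.3]{fr}. Namely, a stable point of $\sM_\ud$ defines a monad on
$\BP^2$. Over the plane $\BA^2$ with coordinates $z,y$, this monad is
\begin{equation}
\label{monad}
V\otimes\CO\xrightarrow{\ (A-z,\ B-y,\ q)^t\ }
(V\oplus V\oplus W)\otimes\CO
\xrightarrow{\ (y-B,\ A-z,\ p)\ }V\otimes\CO .
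\end{equation}
Its only cohomology is the middle one, a framed torsion free sheaf $\tilde\CF$.
One transfers $\tilde\CF$ to $\BP^1\times\BP^1$ by a modification at infinity.
The grading makes it equivariant under the group $\Gamma$ of $n$-th roots of
unity acting on $y$. With $\sigma(z,y)=(z,y^n)$ and $D_0=\{y=0\}$, the
corresponding parabolic sheaf is given over $\BA^2$ by
\begin{equation}
\label{orbifold}
\CF_k=\bigl(\sigma_*(\tilde\CF(kD_0))\bigr)^\Gamma .
\end{equation}

The {\em saturation} of $\CF_\bullet$ is the framed locally free parabolic
sheaf $(\CF_k^{\vee\vee})_k$. The {\em defect} of $\CF_\bullet$ is the
collection of zero-cycles of the finite length sheaves
$\CF_k^{\vee\vee}/\CF_k$.

The Zastava space $Z^\ud$ and the morphism $\varpi\colon\CP_\ud\to Z^\ud$ are
constructed in~\cite[\S\S4--6]{fgk}; see also~\cite[\S\S9--10]{bfg}. We use two
facts from there, both of which are inputs of~\cite{fr} as well:
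\begin{itemize}
\item[(Z1)] $Z^\ud$ is affine, and $\varpi$ is surjective.
\item[(Z2)] Parabolic sheaves with the same image under $\varpi$ have the same
saturation and the same defect.
\end{itemize}

\begin{thm}[Finkelberg--Rybnikov]
\label{main}
a) The scheme $\fZ_\ud$ is reduced, irreducible and normal.

b) There is a morphism $\eta\colon\fZ_\ud\to Z^\ud$ such that
$\varpi=\eta\circ\pi$, and it is bijective on $\BC$-points.
\end{thm}

We begin with an example and a dimension estimate. The two parts of the theorem
are deduced in~\ref{proofa} and~\ref{proofb}.

\subsection{Example: diagonal $A$}
\label{diagonal}
Suppose that $A$ is diagonal in a homogeneous basis $v_1,\dots,v_d$ of $V$,
with eigenvalues $x_1,\dots,x_d$. Write $B^{ij},p^i,q^j$ for the coordinates of
$B,p,q$ in this basis. The equation $\mu=0$ becomes
\begin{equation}
\label{entries}
(x_i-x_j)B^{ij}+p^iq^j=0\qquad\text{whenever }\deg v_i=\deg v_j+1 .
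\end{equation}
Each equation with $x_i\ne x_j$ just expresses $B^{ij}$, a variable which
occurs in no other equation. In particular, if the $x_i$ are distinct, then
$p,q$ are arbitrary and determine $B$.

Now suppose that there is exactly one coincidence, say $x_1=x_2$, and that
$\deg v_1=\deg v_2+1$. After the elimination we are left with the equation
$p^1q^2=0$, together with $p^2q^1=0$ if $n=2$. These two equations involve
disjoint sets of variables. So the fiber of $\sM_\ud$ over $A$ is the product
of an affine space with one or two coordinate crosses, and it has pure
dimension $2d$. The differentials of the equations~\eqref{entries} in the
variables $B,p,q$ are linearly independent except over the node of a cross.
Hence {\em the fiber of $\Sigma$ over such an $A$ has dimension at most
$2d-1$}.

\subsection{Dimension of $\sM_\ud$}
Let $\BA^\ud=\prod_l\on{Sym}^{d_l}\BA^1$, and let
$\Upsilon\colon\sM_\ud\to\BA^\ud$ be the morphism recording the eigenvalues of
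the operators $A_l=A|_{V_l}$.

\begin{prop}
\label{fibers}
All fibers of $\Upsilon$ have dimension at most $g+d$.
\end{prop}

\begin{proof}
The points of $\sM_\ud$ at which the fiber of $\Upsilon$ has local dimension
greater than $g+d$ form a closed subset, by Chevalley's semicontinuity theorem.
This subset is stable under the dilations of $M$, so it contains the origin if
it is nonempty. It therefore suffices to treat the fiber $\Upsilon^{-1}(0)$,
where $A$ is nilpotent.

Fix $(A,p)$. The map $(B,q)\mapsto\mu(A,B,p,q)$ is linear, and the dimension of
its source exceeds that of its target by $d$. The trace pairing identifies
$E_1^*$ with $E_{-1}$, and for $C\in E_{-1}$ we have
\begin{equation}
\label{transpose}
\Tr\bigl(C\,\mu(A,B,p,q)\bigr)=\Tr([C,A]B)+\Tr(Cp\,q).
\end{equation}
Thus the annihilator of the image is $\{C:\ [A,C]=0,\ Cp=0\}$. Put
\[
Y=\{(A,p,C):\ A\text{ is nilpotent},\ C\in E_{-1},\ [A,C]=0,\ Cp=0\}.
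\]
Over each pair $(A,p)$ with $A$ nilpotent, the fibers of $\Upsilon^{-1}(0)$ and
of $Y$ are vector spaces, of dimensions $r+d$ and $r$ for some $r$. Stratifying
the pairs by $r$, we get $\dim\Upsilon^{-1}(0)=\dim Y+d$. It remains to show
that $\dim Y\leq g$.

For this we project $Y$ to $C$. Decompose $(V,C)$, a representation of the
cyclic quiver, into indecomposable graded summands. On each of them $C$ is
nilpotent or invertible, by Fitting's lemma. A nilpotent summand is a single
Jordan chain of homogeneous vectors; it is determined by its length and the
degree of its first vector. An invertible summand is determined by the action
of $C^n$ on its part of degree $0$, which is a single Jordan block. Let there
be $a$ nilpotent and $b$ invertible summands. Then $\dim\Ker C=a$, and the
$G$-orbit of $C$ is determined by $b$ eigenvalues together with discrete data
ranging over a finite set.

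Fix the discrete data, and also the dimension $s$ of the centralizer
$\fg_C\subset\fg$ of $C$. This cuts $Y$ into finitely many constructible
pieces. On each piece the parameters are counted as follows.
\begin{itemize}
\item The operator $C$ lies in a family of orbits of dimension $g-s$ with at
most $b$ parameters. So it ranges over a set of dimension at most $g-s+b$.
\item Given $C$, the operator $A$ ranges over the closed cone of nilpotent
elements of $\fg_C$. The operators acting by a scalar on each summand form a
linear subspace of $\fg_C$ of dimension $a+b$, which meets this cone only
at $0$. So the cone has dimension at most $s-a-b$.
\item Given $C$, the map $p$ ranges over a space of dimension $\dim\Ker C=a$.
\end{itemize}
The total is at most $(g-s+b)+(s-a-b)+a=g$.
\end{proof}

\begin{cor}
\label{normal}
The scheme $\sM_\ud$ is a reduced, irreducible and normal complete intersection
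in $M$, of dimension $g+2d$.
\end{cor}

\begin{proof}
We claim that $\dim\Sigma\leq g+2d-2$. The configurations with at most $d-2$
distinct points form a subset of $\BA^\ud$ of dimension at most $d-2$. By
Proposition~\ref{fibers}, its whole preimage in $\sM_\ud$ has dimension at most
$g+2d-2$.

Consider then a point of $\Sigma$ where $A$ has at least $d-1$ distinct
eigenvalues on $V$. Some nonzero $C\in E_{-1}$ annihilates the image of the
differential of $\mu$, and $[A,C]=0$ by~\eqref{transpose}. Hence $A_{l+1}$ and
$A_l$ have a common eigenvalue for some $l$. Since $l+1\ne l$ in $\BZ/n\BZ$,
this is a coincidence among the eigenvalues of $A$, and there can be no other.
In particular $A$ has simple spectrum on each graded piece of $V$, and we are
in the situation of the second paragraph of~\ref{diagonal}. Such operators $A$
lie in a hypersurface in $\fg$. So this part of $\Sigma$ has dimension at most
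$(g-1)+(2d-1)$, and the claim follows.

Away from $\Sigma$, the scheme $\sM_\ud$ is smooth of dimension $g+2d$.
By~\eqref{expected}, no component of $\sM_\ud$ lies in $\Sigma$. Thus $\sM_\ud$
is a complete intersection, hence Cohen--Macaulay, and it is smooth in
codimension one. By Serre's criterion it is normal, and in particular reduced.
It is connected because it is a cone, and a connected normal scheme of finite
type is irreducible.
\end{proof}

\begin{rem}
\label{jordan}
The count by Jordan types of $A$, which we have avoided, is delicate. In the
proof of~\cite[Proposition~2.11]{fr}, the dimension of the locus where the
$A_l$ lie in given nilpotent orbits $O_l$ is bounded by
\[
\sum_l\bigl(\dim O_l+\dim\{X:\ A_{l+1}X=XA_l\}+\max(d_l,d_{l+1})\bigr).
\]
This intermediate bound can fail. Take $n=2$, $d_0=d_1=2$, $A_0=0$, and $A_1$
regular nilpotent. The sum equals $10$. But for fixed $A_1$, each of the
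equations $A_1B_0=-p_1q_0$ and $B_1A_1=p_0q_1$ has a $5$-dimensional set of
solutions, so the locus has dimension $12=g+d$. The conclusion of {\em loc.\
cit.} is correct, as Proposition~\ref{fibers} shows.
\end{rem}

\subsection{Proof of Theorem~\ref{main}.a)}
\label{proofa}
By Corollary~\ref{normal}, $R=\BC[\sM_\ud]$ is an integrally closed domain. An
element of the fraction field of $R^G$ which is integral over $R^G$ lies in $R$
and is $G$-invariant. So $R^G$ is an integrally closed domain too. \qed

\subsection{Proof of Theorem~\ref{main}.b)}
\label{proofb}
Consider the invariant function
\[
h=\prod_l\det\bigl(q_lA_l^{i+j}p_l\bigr)_{0\leq i,j<d_l}.
\]
It is not identically zero on $\sM_\ud$: in~\ref{diagonal}, take the $x_i$
distinct and all $p^i=q^i=1$, so that $h$ is a product of squares of
Vandermonde determinants. Where $h\neq0$, each $p_l$ is a cyclic vector for
$A_l$, and the quadruple is stable. Therefore $\pi$ is an isomorphism over
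$\{h\ne0\}$. By Corollary~\ref{normal} and part a), $\pi$ is a projective
birational morphism of varieties with normal target. Hence it is surjective,
and $\BC[\CP_\ud]=\BC[\fZ_\ud]$. By (Z1), the homomorphism
$\varpi^*\colon\BC[Z^\ud]\to\BC[\CP_\ud]=\BC[\fZ_\ud]$ defines a surjective
morphism $\eta$ with $\varpi=\eta\circ\pi$.

Since $\pi$ is surjective, (Z2) reduces the injectivity of $\eta$ to the
following assertion: {\em the point $\pi(\CF_\bullet)$ depends only on the
saturation and the defect of $\CF_\bullet$}.

Let $(A,B,p,q)$ represent $\CF_\bullet$, and put $K=\bigcap_w\Ker(qw)$, where
$w$ runs over all words in $A,B$, including the empty one. This is a graded
subspace of $V$ preserved by $A$ and $B$, and these operators commute on it.
Replacing $(V,W)$ by $(K,0)$ in the monad~\eqref{monad} gives a subcomplex. It
is the Koszul resolution of the finite length sheaf $\CK$ on $\BA^2$ defined
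by the space $K$, with $z,y$ acting as $A,B$.

The quotient complex is the monad of the induced stable quadruple on $V/K$.
By the definition of $K$, no common eigenvector of $A,B$ in $V/K$ is killed by
$q$. So the first map of this monad is injective on every fiber, and its
cohomology $\tilde\CE$ is locally free. The long exact sequence of cohomology
is a $\Gamma$-equivariant sequence
\[
0\to\tilde\CF\to\tilde\CE\to\CK\to0,
\]
whose first map is an isomorphism near infinity respecting the framings.

Apply the functors~\eqref{orbifold} to this sequence. They are exact and
preserve local freeness, because $\sigma$ is finite and flat. As $k$ runs over
$n$ consecutive integers, they take $\CK$ to the $n$ graded pieces $K_l$,
regarded as modules over $\BC[z,y^n]$. Consequently the saturation of
$\CF_\bullet$ is the parabolic sheaf represented by the quadruple on $V/K$, and
the defect consists of the joint spectra of $(A,B^n)$ on the spaces $K_l$.

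By the first fundamental theorem of invariant theory for quivers~\cite{lp} and
the reductivity of $G$, the algebra $\BC[\fZ_\ud]$ is generated by the matrix
entries of the maps $qwp$, for all words $w$, and by the traces
$\Tr(w|_{V_l})$, for words of degree $0\in\BZ/n\BZ$. The maps $qwp$ can be
computed on $V/K$. If $w$ contains $i$ letters $A$ and $nj$ letters $B$, then
\[
\Tr(w|_{V_l})=\Tr(w|_{V_l/K_l})+\Tr\bigl(A^i(B^n)^j|_{K_l}\bigr).
\]
So the value of every generator is determined by the saturation and the defect.
This proves the assertion, and with it the theorem. \qed

\end{document}
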